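\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\newcommand{\periodafter}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{\periodafter}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}

\title{The Threshold for Rainbow Hamilton Decompositions\\ of Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random regular graphs contain many spanning structures already at very small degrees, and finding the exact degree at which a given structure appears is a classical theme of probabilistic combinatorics. We consider the random $2q$-regular graph on $n$ vertices whose edges are randomly coloured with $n$ colours, each used $q$ times. Janson and Wormald showed that it contains a rainbow Hamilton cycle with high probability exactly for $q\ge4$, and asked in 2005 whether for $q\ge5$ all of its edges can be partitioned into rainbow Hamilton cycles. We prove that this is the case, so the threshold for such a decomposition is $q=5$. We also find the limiting distribution of the number of decompositions, and show that the model is contiguous to a union of $q$ random rainbow Hamilton cycles. The proof controls the overlap of two decompositions by a sharp contraction inequality for relative entropy, and their connectivity by an integral formula for matchings that close two Hamilton cycles at once.
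\end{abstract}

\section{Introduction}
Hamilton cycles have accompanied the theory of random graphs from its beginning. For random regular graphs their existence was settled by Robinson and Wormald \cite{RW92,RW94}, who showed that every fixed degree $d\ge3$ suffices. Their technique, now called \emph{small subgraph conditioning}, gives much more than existence. It yields limit laws, and it often shows that a random regular graph has the same typical properties as a superposition of simpler random graphs \cite{Janson,Wormald}. A high point of this development is the theorem of Kim and Wormald \cite{KW} that a random regular graph of even degree at least four can be decomposed into Hamilton cycles.

A natural way to make such problems harder is to colour the edges at random and to ask for a \emph{rainbow} copy of the structure, that is, one in which no colour is repeated. The extreme case arises when there are exactly as many colours as the structure has edges, since then every colour has to be used. For a rainbow decomposition of a graph of bounded degree no vertex, edge or colour can be spared. In this paper we determine when such a decomposition into Hamilton cycles exists.

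\subsection{Rainbow Hamilton Decompositions}
Fix an integer $q\ge2$. Let $G_c(n,2q)$ be uniformly distributed on the simple $2q$-regular graphs with vertex set $[n]=\{1,\dots,n\}$ whose $qn$ edges are coloured with the colours $[n]$ so that each colour appears on $q$ edges. A \emph{rainbow Hamilton decomposition} is an ordered partition of the edge set into $q$ Hamilton cycles, each of which contains every colour exactly once. We write $Y$ for the number of these decompositions.

The model was introduced by Janson and Wormald \cite{JW}. They proved that a rainbow Hamilton cycle exists with probability tending to one for $q\ge4$ and to zero for $q\le3$. In \cite[Remark 1.2]{JW} they observed that a first moment computation excludes rainbow Hamilton decompositions for $q\le4$, and posed the case $q\ge5$ as an open problem. The problem cannot be solved by removing one typical cycle after another, because this leads to the degrees $8$ and $6$, where no decomposition is left.

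\subsection{Main Results}
Our first result answers the question of Janson and Wormald.

\begin{theorem}[Decomposition Threshold]\label{t:main}
For every fixed $q\ge2$,
\[
\lim_{n\to\infty}\Prob\big[G_c(n,2q)\text{ has a rainbow Hamilton decomposition}\big]=\begin{cases}1,&q\ge5,\\0,&q\le4.\end{cases}
\]
\end{theorem}

We also count the decompositions. Let
\begin{equation}\label{e:phi}
\phi=\ln\frac{(2q)!\,q!}{2^q\,q^{2q}},\qquad\theta=\frac1{2q-1},
\end{equation}
and for integers $i\ge1$ and $0\le j\le i$ let
\begin{equation}\label{e:lambda}
\lambda_{ij}=\frac1{2i}\binom ij(2q-1)^i(2q-2)^j,\qquad
\delta_{ij}=(q-1)(-\theta)^i(1-q)^{-j}-q\theta^i\,\mathbf 1\{j=0\}.
\end{equation}
With independent Poisson variables $\Xi_{ij}$ of means $\lambda_{ij}$, put
\[
W=\prod_{(i,j)\ne(1,0),(2,0)}(1+\delta_{ij})^{\Xi_{ij}}e^{-\lambda_{ij}\delta_{ij}}.
\]
Finally, take $q$ independent uniformly random Hamilton cycles on $[n]$, colour each of them by an independent uniformly random bijection to $[n]$, and condition on the cycles being edge-disjoint. We denote their union by $H_c(n,q)$.

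\begin{theorem}[Limit Law and Contiguity]\label{t:law}
Let $q\ge5$. Then $W>0$ almost surely, and in $G_c(n,2q)$
\[
\frac{\sqrt{4\pi qn}}{\pi^q\,e^{q-1/4}}\;e^{-n\phi}\,Y\longrightarrow W\qquad\text{in distribution.}
\]
Moreover, $G_c(n,2q)$ and $H_c(n,q)$ are contiguous: a sequence of events has probability tending to one in one model if and only if it has in the other.
\end{theorem}

For example, at $q=5$ there are $(1.393\ldots+o(1))^n$ decompositions. The proof is a second moment computation for entire decompositions, and it has to overcome two obstacles. The first is an optimization over $(q-1)^2$ overlap parameters, which we solve for all $q$ at once. The second is that the $2q$ cycles of two decompositions share linearly many edges, while we need to bound the probability that all of them are Hamilton cycles up to a factor $1+o(1)$.

\subsection{Related Work}
The closest earlier results are those of \cite{JW} and \cite{KW}. From \cite{JW} we take the bipartite configuration model and the choice of the cycle counts on which we condition. Kim and Wormald \cite{KW} were the first to estimate the probability that random matchings induce several Hamilton cycles simultaneously, and a bipartite version is in \cite{GKW}. Proposition~\ref{p:two} below is an estimate of this kind, in which the two given matchings may have any relative cycle structure. In binomial random graphs, where the degrees grow, rainbow Hamilton cycles with exactly $n$ colours were found by Bal and Frieze \cite{BF}, and approximate packings with many more colours by Ferber and Krivelevich \cite{FK}.

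Panagiotou and Pasch \cite{PP} treated the overlap optimization for $2$-in-$k$ occupation problems as the computation of a contraction coefficient for relative entropy, attained by two identical solutions. Our optimization has the same form. For the constraints at the colours, the inequality that we need is a theorem of Bristiel and Caputo \cite{BC} on permutations. It was recently used by Frieze and P\'erez-Gim\'enez \cite{FP} in the second moment of the number of $1$-factorizations of random regular hypergraphs. For the constraints at the vertices we need the corresponding inequality for words in which each letter occurs twice. We prove both by an induction modelled on that of \cite{BC}.

The integral formula in Lemma~\ref{l:integral} is an analogue for matchings of Boccara's formula for products of two long cycles \cite{Boccara}. Recursions like \eqref{e:rec} are known for Jack connection coefficients \cite{KV}, and densities of a similar shape occur in the theory of $z$-measures \cite{BO}. We verify the formula directly.

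\subsection{Open Problems}
For $q=4$, Lemma~\ref{l:first} excludes three edge-disjoint rainbow Hamilton cycles, since the remaining edges would form a rainbow $2$-factor. We do not know whether there are two. It would also be interesting to let $q$ grow with $n$, and to find a decomposition in polynomial time.

\subparagraph*{Outline of the Proofs.}
Section~\ref{s:tech} states all intermediate results, and Section~\ref{s:prelim} collects notation and standard estimates. The first moment is computed in Section~\ref{s:first}. Section~\ref{s:second} deals with the second moment and contains the main work. The theorems are deduced in Section~\ref{s:ssc}, with a routine cycle count deferred to Appendix~\ref{a:cycles}.

\section{Proof Techniques}\label{s:tech}

\subsection{The Configuration Model}
Each vertex $v\in[n]$ receives $2q$ \emph{points}. Each colour $c\in[n]$ receives $q$ \emph{slots}, and a slot consists of two \emph{sockets}. A \emph{configuration} is a bijection $g$ from the $2qn$ points to the $2qn$ sockets, and a pair $(h,g(h))$ is a \emph{connection}. We regard a slot of the colour $c$ as an edge of colour $c$ between the vertices connected to its sockets. This defines a coloured multigraph. Every simple coloured graph arises from $(2q)!^n(2^qq!)^n$ configurations, so a uniformly random $g$ conditioned on simplicity yields $G_c(n,2q)$. From now on $g$ is uniform and unconditioned, unless stated otherwise.

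A \emph{solution} of $g$ gives each slot a \emph{label} from $[q]$, which is inherited by the two points connected to it. We require that each colour sees every label once and that each vertex sees every label twice. The edges with a given label then form a rainbow $2$-factor. Let $Z$ be the number of solutions, and let $Y$ be the number of solutions in which all $q$ label classes are connected. On simple graphs this agrees with the earlier definition of $Y$.

\subsection{The First Moment Method}
The union of a fixed and a uniformly random perfect matching on $2m$ points is a single cycle with probability
\begin{equation}\label{e:pm}
p_m=\prod_{j=2}^m\frac{2j-2}{2j-1}=\frac{2^{2m-1}m!\,(m-1)!}{(2m)!}\sim\sqrt{\frac{\pi}{4m}}.
\end{equation}

\begin{lemma}[First Moment]\label{l:first}
We have $\E[Y]=p_n^q\,\E[Z]\sim\pi^qe^{n\phi}/\sqrt{4\pi qn}$. Further, $\phi<0$ for $q\le4$ and $\phi>0$ for $q\ge5$.
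\end{lemma}

\subsection{The Second Moment Method}
For $r\in\{1,2\}$ let $\cW_r=\cW_{r,q}$ be the set of words of length $rq$ over $[q]$ that contain each letter exactly $r$ times. A solution labels the slots by an element of $\cW_1^n$ and the points by an element of $\cW_2^n$. The \emph{overlap} $O(\sigma,\tau)$ of two labellings of the same set is the $q\times q$ matrix whose entry $(a,b)$ counts the elements with $\sigma$-label $a$ and $\tau$-label $b$.

Let $\cN$ be the set of non-negative integer $q\times q$ matrices with all row and column sums equal to $n$. For $N\in\cN$ and $r\in\{1,2\}$, let $P_r(N)$ be the probability that two independent uniform elements of $\cW_r^n$ have overlap $rN$, and let
\[
P_0(N)=\frac{(2n)!^{2q}}{(2qn)!\,\prod_{a,b}(2N_{ab})!}.
\]

Suppose that $\sigma,\tau\in\cW_2^n$ have overlap $2N$. Let $S_{ab}$ be the set of points with labels $(a,b)$, and choose independent uniform perfect matchings $M_{ab}$ of the sets $S_{ab}$. They define a multigraph on $[n]$ whose edges are labelled by both $\sigma$ and $\tau$. Let $\eta(\sigma,\tau)$ be the probability that the $q$ label classes of $\sigma$ and the $q$ label classes of $\tau$ are all connected.

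\begin{lemma}[Second Moment Combinatorics]\label{l:comb}
With independent uniform $\sigma,\tau\in\cW_2^n$,
\[
\frac{\E[Y^2]}{\E[Z]^2}=\sum_{N\in\cN}\frac{P_1(N)}{P_0(N)}\,\E\big[\eta(\sigma,\tau)\,\mathbf 1\{O(\sigma,\tau)=2N\}\big].
\]
\end{lemma}

For a distribution $\mu$ on a finite set $\mathcal S$ let $D(\mu)=\ln|\mathcal S|-H(\mu)$ be its relative entropy with respect to the uniform distribution. The next inequality locates the dominant terms of the sum. Point masses attain equality, and the case $r=1$ is due to Bristiel and Caputo \cite{BC}.

\begin{proposition}[Entropy Contraction]\label{p:entropy}
Let $r\in\{1,2\}$, let $\mu$ be a distribution on $\cW_r$, and let $\mu_x$ be the law of the letter in position $x$. Then
\[
D(\mu)\ge\frac{\ln|\cW_r|}{rq\ln q}\sum_{x=1}^{rq}D(\mu_x).
\]
\end{proposition}

Let $J$ be the all-ones matrix and $|\cdot|$ the Frobenius norm. We put $\hat N=(N-nJ/q)/\sqrt n$ and $\cN_0=\{N\in\cN:|\hat N|\le\ln n\}$.

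\begin{lemma}[Second Moment Asymptotics]\label{l:asym}
Let $q\ge5$. Then $P_0(N)\ge e^{-O(\ln^2n)}$ on $\cN_0$, and
\[
\sum_{N\notin\cN_0}\frac{P_1(N)P_2(N)}{P_0(N)}\le e^{-\Omega(\ln^2n)},\qquad
\sum_{N\in\cN_0}\frac{P_1(N)P_2(N)}{P_0(N)}\longrightarrow R=\left(\frac{(q-1)(2q-1)}{2q(q-2)}\right)^{(q-1)^2/2}.
\]
\end{lemma}

It remains to bound $\eta$. We will expose the matchings $M_{aa}$ last. Each of them then has to close one cycle of $\sigma$ and one cycle of $\tau$, so the problem splits into $q$ instances of the following one.

\begin{proposition}[Closing Two Cycles]\label{p:two}
Let $\alpha,\beta$ be perfect matchings on the same $2m$ points, and let $m'$ be the number of pairs of $\alpha$ that are not in $\beta$. For a uniformly random perfect matching $M$, the probability that $\alpha\cup M$ and $\beta\cup M$ are both single cycles is $(1+o(1))p_mp_{m'}$. Here $o(1)$ tends to zero as $m'\to\infty$, uniformly in $m$, $\alpha$ and $\beta$.
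\end{proposition}

Call $\sigma,\tau\in\cW_2^n$ a \emph{typical} pair if every element of $\cW_2^2$ equals $(\sigma_v,\tau_v)$ for a number of vertices $v$ that is within $n^{2/3}$ of $n/|\cW_2|^2$.

\begin{proposition}[Joint Hamiltonicity]\label{p:joint}
Uniformly over typical pairs whose overlap has even entries,
\[
\eta(\sigma,\tau)\le(\gamma+o(1))\,p_n^{2q},\qquad\text{where}\quad\gamma=(1+\theta)^{q(q-1)}(1-\theta)^{-q^2/2}.
\]
\end{proposition}

\begin{proposition}[Second Moment Limit]\label{p:limit}
For $q\ge5$ we have $\limsup_{n\to\infty}\E[Y^2]/\E[Y]^2\le\gamma R$.
\end{proposition}

\subsection{Small Subgraph Conditioning}
We use the method in the following form, where $(x)_k$ is the falling factorial. See \cite[Theorem 1 and Lemma 1]{Janson} and \cite[Theorem 4.1]{Wormald}.

\begin{theorem}[Small Subgraph Conditioning]\label{t:ssc}
For each $n$, let $Y\ge0$ with $\E[Y]>0$ and non-negative integer-valued $X_1,X_2,\dots$ be random variables on a common space. Let $\lambda_i>0$ and $\delta_i\ge-1$, and assume the following.
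\begin{itemize}
\item[a)] The $X_i$ converge jointly in distribution to independent Poisson variables $\Xi_i$ with means $\lambda_i$.
\item[b)] For every finitely supported sequence $(k_i)$ of non-negative integers,
\[
\E\Big[Y\prod_i(X_i)_{k_i}\Big]\Big/\E[Y]\longrightarrow\prod_i\big(\lambda_i(1+\delta_i)\big)^{k_i}.
\]
\item[c)] $\limsup\E[Y^2]/\E[Y]^2\le\exp\big(\sum_i\lambda_i\delta_i^2\big)<\infty$.
\end{itemize}
Then $Y/\E[Y]$ converges in distribution, jointly with the $X_i$, to $\prod_i(1+\delta_i)^{\Xi_i}e^{-\lambda_i\delta_i}$. This product has mean one. Almost surely, it vanishes only if $\Xi_i>0$ for some $i$ with $\delta_i=-1$.
\end{theorem}

In \cite{Janson} condition c) is stated as a limit. The matching lower bound follows from a) and b) by conditioning on finitely many $X_i$ and applying Fatou's lemma.

The connections of $g$ form a bipartite multigraph between the vertices and the colours. A cycle in it \emph{goes straight} at a colour if it uses the two sockets of one slot, and \emph{turns} otherwise. Let $X_{ij}$ be the number of cycles of length $2i$ with exactly $j$ turns. The first of the following lemmas is contained in \cite{JW}.

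\begin{lemma}[Small Cycles]\label{l:cycles}
The $X_{ij}$ converge jointly in distribution to the variables $\Xi_{ij}$.
\end{lemma}

\begin{lemma}[Planted Small Cycles]\label{l:planted}
Condition b) holds for $Y$ and the $X_{ij}$ with the constants \eqref{e:lambda}.
\end{lemma}

\section{Preliminaries and Notation}\label{s:prelim}

\subsection{Notation}
Unless stated otherwise, limits are taken as $n\to\infty$ and implicit constants depend only on $q$. We write $a_n\sim b_n$ if $a_n/b_n\to1$. Entropies use natural logarithms, and $0\ln0=0$. A perfect matching is identified with the involution that exchanges the points of each pair. In the union of two matchings, a common pair counts as a cycle of length two.

\subsection{Basic Estimates}
We use three standard facts from \cite[Chapter 11]{CT}. The empirical distribution of $n$ independent uniform samples from $\mathcal S$ equals a given $\mu$ with probability at most $e^{-nD(\mu)}$. The multinomial coefficient $\binom{n}{n\mu}$ lies between $(n+1)^{-|\mathcal S|}e^{nH(\mu)}$ and $e^{nH(\mu)}$. By Pinsker's inequality, $D(\mu)\ge\frac12\sum_s(\mu(s)-1/|\mathcal S|)^2$.

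We also need the local limit theorem in the moderate deviation range \cite{Richter}. It follows from the usual one by exponential tilting.

\begin{lemma}\label{l:llt}
Let $\xi_1,\xi_2,\dots$ be independent copies of a finitely supported random vector. Suppose that the differences of its values generate a lattice $\Lambda$ of rank $k$, and that its covariance is $s$ times the identity on the span of $\Lambda$. Then, uniformly for $x\in n\xi_1+\Lambda$ with $|x-n\E\xi_1|=O(\sqrt n\ln n)$,
\[
\Prob[\xi_1+\dots+\xi_n=x]\sim\operatorname{covol}(\Lambda)\,(2\pi sn)^{-k/2}\exp\left(-\frac{|x-n\E\xi_1|^2}{2sn}\right).
\]
\end{lemma}

\section{The First Moment Method -- Proof of Lemma~\ref{l:first}}\label{s:first}
Choose a labelling of the points in $\cW_2^n$ and a labelling of the slots in $\cW_1^n$. Exactly $(2n)!^q$ configurations respect them, so by Stirling's formula
\begin{equation}\label{e:EZ}
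\E[Z]=|\cW_1|^n|\cW_2|^n\frac{(2n)!^q}{(2qn)!}\sim\frac{(4\pi n)^{q/2}}{\sqrt{4\pi qn}}\,e^{n\phi}.
\end{equation}
Given that $g$ respects the labellings, the slots induce independent uniform perfect matchings on the $q$ sets of equally labelled points. Hence $\E[Y]=p_n^q\E[Z]$, and \eqref{e:pm} gives the asymptotics.

For $q=2,3,4,5$ the value of $e^\phi$ is $\frac34$, $\frac{20}{27}$, $\frac{945}{1024}$ and $\frac{108864}{78125}$, respectively. Passing from $q-1$ to $q$ multiplies it by $(2q-1)(1-1/q)^{2q-2}>(2q-1)e^{-2}$, which exceeds one for $q\ge5$.\qed

\section{The Second Moment Method}\label{s:second}
We first derive Proposition~\ref{p:limit} from Propositions~\ref{p:entropy} and~\ref{p:joint}. The proofs of these two results, and of Proposition~\ref{p:two}, follow afterwards.

\subsection{Proof of Lemma~\ref{l:comb}}
A pair of solutions consists of point labellings $\sigma,\tau\in\cW_2^n$ and slot labellings $\sigma',\tau'\in\cW_1^n$. Let $N=O(\sigma',\tau')$. No configuration respects all four unless $O(\sigma,\tau)=2N$, and in that case exactly $\prod_{a,b}(2N_{ab})!$ configurations do. A uniformly random one among these induces independent uniform perfect matchings of the sets $S_{ab}$. So all $2q$ classes are connected with probability $\eta(\sigma,\tau)$, and
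\[
\E[Y^2]=|\cW_1|^{2n}|\cW_2|^{2n}\sum_{N\in\cN}\frac{\prod_{a,b}(2N_{ab})!}{(2qn)!}\,P_1(N)\,\E\big[\eta(\sigma,\tau)\mathbf 1\{O(\sigma,\tau)=2N\}\big].
\]
Now divide by the square of the exact expression in \eqref{e:EZ}.\qed

\subsection{Proof of Lemma~\ref{l:asym}}
Let $N_a$ be the $a$-th row of $N$, and let $\Delta(N)=\frac1q\sum_aD(N_a/n)$. By symmetry, we may compute $P_r(N)$ with every word of the first labelling equal to the sorted word $1^r2^r\cdots q^r$. Let $\mu$ be the empirical distribution of the $n$ words of the second labelling. If the overlap is $rN$, then $N_a/n$ is the average of $\mu_x$ over the $r$ positions $x$ of the letter $a$ in the sorted word. Convexity gives $\sum_xD(\mu_x)\ge rq\Delta(N)$. So Proposition~\ref{p:entropy} and a union bound over $\mu$ yield
\[
P_r(N)\le(n+1)^{|\cW_r|}\exp\left(-n\Delta(N)\frac{\ln|\cW_r|}{\ln q}\right).
\]
The distribution $N/(qn)$ has entropy $2\ln q-\Delta(N)$, and therefore
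\[
P_0(N)=\binom{2qn}{2N}\binom{2qn}{2n,\dots,2n}^{-2}\ge(2qn+1)^{-q^2}e^{-2qn\Delta(N)}.
\]
Since $\phi=\ln|\cW_1|+\ln|\cW_2|-2q\ln q$, we obtain
\[
\frac{P_1(N)P_2(N)}{P_0(N)}\le n^{O(1)}\exp\left(-\frac{\phi}{\ln q}\,n\Delta(N)\right).
\]
We have $\phi>0$, $|\cN|=n^{O(1)}$, and $n\Delta(N)\ge|\hat N|^2/(2q)$ by Pinsker's inequality. This proves the bound for the sum outside $\cN_0$.

Let $\Lambda$ be the lattice of integer $q\times q$ matrices with zero row and column sums. It has the basis $(e_a-e_q)\otimes(e_b-e_q)$ with $a,b<q$, so its rank is $k=(q-1)^2$ and its covolume is $q^{q-1}$. The overlap of two uniform elements of $\cW_r^n$ is a sum of $n$ independent overlaps of single words, each with mean $rJ/q$. Exchanging two letters in one word can change the overlap by any of the basis vectors, so the differences generate $\Lambda$.

If an $m\times m$ matrix $B$ has zero row and column sums and $\varpi$ is a uniform permutation, then $\sum_xB_{x,\varpi(x)}$ has variance $|B|^2/(m-1)$. We apply this to a $q\times q$ matrix whose entries have been blown up to constant $r\times r$ blocks. It follows that the covariance of one summand is $r^2/(rq-1)$ times the identity on the span of $\Lambda$. Lemma~\ref{l:llt}, and Stirling's formula for $P_0$, now give uniformly on $\cN_0$
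\begin{align*}
P_r(N)&\sim q^{q-1}\left(\frac{2\pi r^2n}{rq-1}\right)^{-k/2}e^{-(rq-1)|\hat N|^2/2},\qquad r\in\{1,2\},\\
P_0(N)&\sim q^{q-1}\left(\frac{4\pi n}{q}\right)^{-k/2}e^{-q|\hat N|^2}.
\end{align*}
This implies the lower bound on $P_0$, and
\[
\frac{P_1(N)P_2(N)}{P_0(N)}\sim\frac{q^{q-1}}{n^{k/2}}\left(\frac{(q-1)(2q-1)}{4\pi q}\right)^{k/2}e^{-(q-2)|\hat N|^2/2}.
\]
The matrices $\hat N$ lie on a translate of $n^{-1/2}\Lambda$, which has covolume $q^{q-1}n^{-k/2}$. The sum over $\cN_0$ is thus a Riemann sum. The Gaussian integral equals $(2\pi/(q-2))^{k/2}$, so the limit is $R$.\qed

\subsection{Proof of Proposition~\ref{p:limit}}
We split the sum in Lemma~\ref{l:comb} into three parts. As $\eta\le1$, the terms with $N\notin\cN_0$ contribute $e^{-\Omega(\ln^2n)}$. By Hoeffding's inequality, a pair $\sigma,\tau$ fails to be typical with probability $O(e^{-2n^{1/3}})$. Since $P_1/P_0\le e^{O(\ln^2n)}$ on $\cN_0$, such pairs contribute $e^{-\Omega(n^{1/3})}$ to the remaining terms. Both errors are $o(p_n^{2q})$, because $p_n^{2q}=\Theta(n^{-q})$.

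By Proposition~\ref{p:joint} and Lemma~\ref{l:asym}, the typical pairs with $N\in\cN_0$ contribute at most $(\gamma R+o(1))p_n^{2q}$. The claim follows from $\E[Y]=p_n^q\E[Z]$.\qed

\subsection{Proof of Proposition~\ref{p:entropy}}
We begin with an inequality for a single letter. For constant $\zeta$ it is equivalent to a one-particle estimate from \cite{BC}. Throughout, $u(t)=t\ln(qt)$, so that $D(p)=\sum_iu(p_i)$ for a distribution $p$ on $[q]$.

\begin{lemma}\label{l:letter}
Let $h$ be continuous on $[0,1]$ with $h(1/q)=0$. Suppose that $h''(t)=\zeta(t)/(1-t)$ on $(0,1)$, where $\zeta\in C^1[0,1]$ is positive, non-decreasing and convex. Then every distribution $p$ on $[q]$ satisfies
\[
\sum_ih(p_i)\le C\,D(p),\qquad\text{where}\quad C=\frac{h(1)+(q-1)h(0)}{\ln q}.
\]
\end{lemma}

\begin{proof}
Strict convexity of $h$ gives $C>0$. Let $\psi=Cu-h$. The function $t\psi''(t)=C-t\zeta(t)/(1-t)$ decreases strictly from $C$ to $-\infty$. So there is $t_0\in(0,1)$ such that $\psi$ is strictly convex on $[0,t_0]$ and strictly concave on $[t_0,1]$.

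Let $p$ minimize $\sum_i\psi(p_i)$. Its coordinates in $[0,t_0]$ are equal, since otherwise we could average two of them. At most one coordinate exceeds $t_0$, since otherwise we could move two of them apart. Hence $p$ is a permutation of $(t,s,\dots,s)$ with $t\in[1/q,1]$ and $s=(1-t)/(q-1)\le t$. It suffices to show that
\[
\Phi(t)=\psi(t)+(q-1)\psi(s)
\]
is non-negative on $[1/q,1]$.

We have $\Phi(1/q)=\Phi'(1/q)=0$, and $\Phi(1)=0$ by the choice of $C$. Differentiating twice gives
\[
t(1-t)\Phi''(t)=C-L(t),\qquad L(t)=t\zeta(t)+\chi(t)\zeta(s),\qquad\chi(t)=\frac{t(1-t)}{q-2+t}.
\]
On our interval $0\le\chi(t)\le t$. Also $\chi'\ge-1$, because $t+\chi(t)=(q-1)t/(q-2+t)$ is non-decreasing. Since $\zeta(t)\ge\zeta(s)>0$ and $\zeta'(t)\ge\zeta'(s)\ge0$, we get
\[
L'(t)=\big[\zeta(t)+\chi'(t)\zeta(s)\big]+\Big[t\zeta'(t)-\frac{\chi(t)}{q-1}\zeta'(s)\Big]\ge0.
\]
Thus there is $t_1\in[1/q,1]$ such that $\Phi$ is convex on $[1/q,t_1]$ and concave on $[t_1,1]$. On the first interval $\Phi\ge0$, as $\Phi$ and $\Phi'$ vanish at $1/q$. On the second, $\Phi\ge\min\{\Phi(t_1),\Phi(1)\}=0$.
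\end{proof}

Fix $r$, and put $\kappa_q=\ln|\cW_{r,q}|/(rq\ln q)$ for $q\ge2$ and $\kappa_1=1$. We prove $D(\mu)\ge\kappa_q\sum_xD(\mu_x)$ by induction on $q$. For $q=1$ both sides vanish. So let $q\ge2$ and $\kappa=\kappa_{q-1}$, and define
\[
v(t)=(1-t)\ln\frac{1-t}{1-1/q},\qquad w(t)=-(r-1)\,\frac t2\,\ln\frac{2-t}{2-1/q}.
\]
Fix a letter $i$. Let $\xi$ be the set of its positions in a word drawn from $\mu$, and let $t_x=\mu_x(i)$, so that $\sum_xt_x=r$. The chain rule gives
\begin{equation}\label{e:chain}
D(\mu)=\ln\binom{rq}{r}-H(\xi)+\E\,D(\mu^\xi),
\end{equation}
where $\mu^\xi$ is the conditional law of the rest of the word, viewed as a distribution on $\cW_{r,q-1}$.

We apply the induction hypothesis to $\mu^\xi$, and then convexity of $D$ in each position. With $\mu_x^{-i}$ denoting $\mu_x$ conditioned on $[q]\setminus\{i\}$, this gives
\begin{equation}\label{e:rest}
\E\,D(\mu^\xi)\ge\kappa\sum_x(1-t_x)D(\mu_x^{-i})=\kappa\sum_x\big[D(\mu_x)-u(t_x)-v(t_x)\big].
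\end{equation}
Next we claim that
\begin{equation}\label{e:xi}
\ln\binom{rq}r-H(\xi)\ge\sum_x\big[u(t_x)+w(t_x)\big].
\end{equation}
For $r=1$ this is an identity. For $r=2$, list the two elements of $\xi$ in random order. The resulting pair has entropy $H(\xi)+\ln2$, and each of its entries has law $(t_x/2)_x$. Its entropy is at most its cross entropy with respect to the distribution $\frac{t_x}2\cdot\frac{t_y}{2-t_x}$ on pairs $(x,y)$ with $x\ne y$. Therefore
\[
H(\xi)\le-\sum_xt_x\ln t_x+\sum_x\frac{t_x}2\ln(2-t_x),
\]
which is \eqref{e:xi} because $\binom{2q}2=q^2(2-1/q)$.

Insert \eqref{e:rest} and \eqref{e:xi} into \eqref{e:chain} and average over $i$. With $h=\kappa v-w$ we obtain
\begin{equation}\label{e:avg}
D(\mu)\ge\frac1q\sum_x\Big[\big(1+(q-1)\kappa\big)D(\mu_x)-\sum_ih(\mu_x(i))\Big].
\end{equation}
We check that Lemma~\ref{l:letter} applies to $h$. Clearly $h(1/q)=0$. For $r=1$ we have $\zeta=\kappa>0$. For $r=2$,
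\[
\zeta(t)=\kappa-\frac12-\frac1{2(2-t)}+\frac1{(2-t)^2},\qquad\zeta'(t)=\frac{2+t}{2(2-t)^3},
\]
so $\zeta$ is increasing and convex. Moreover $\zeta(0)=\kappa-\frac12>0$, because $\kappa_1=1$ and, for $\ell\ge2$,
\[
|\cW_{2,\ell}|=\prod_{j\le\ell}j(2j-1)>\ell!^2\ge\ell^\ell.
\]
Finally, $h(1)=-w(1)$ and $h(0)=\kappa\ln\frac q{q-1}$. The constant $C$ of Lemma~\ref{l:letter} therefore satisfies
\begin{align*}
\big(1+(q-1)\kappa-C\big)\ln q&=\ln q+w(1)+(q-1)\kappa\ln(q-1)\\
&=\frac1r\ln\binom{rq}r+\frac1r\ln|\cW_{r,q-1}|=q\kappa_q\ln q.
\end{align*}
Together with \eqref{e:avg}, this completes the induction.\qed

\subsection{Proof of Proposition~\ref{p:two}}
The union $\alpha\cup\beta$ consists of alternating cycles. Their half-lengths form a partition $\omega$ of $m$, and $m'$ is the sum of the parts that are at least two. Call $M$ \emph{admissible} if $\alpha\cup M$ and $\beta\cup M$ are single cycles. The number $A(\omega)$ of admissible matchings depends only on $\omega$, and $A(1)=1$. We write $(i,\omega')$ for the partition obtained by adding a part $i$ to $\omega'$. Sums over $j\in\omega'$ count parts with multiplicity.

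\begin{lemma}\label{l:rec}
If $(i,\omega')$ is a partition of $m\ge2$, then
\begin{equation}\label{e:rec}
A(i,\omega')=\sum_{j\in\omega'}2j\,A(i+j-1,\omega'\setminus j)+(i-1)A(i-1,\omega')+\sum_{k=1}^{i-2}A(k,i-1-k,\omega'),
\end{equation}
where the middle term is absent for $i=1$.
\end{lemma}

\begin{proof}
Fix a point $h$ on a cycle of half-length $i$, and classify the admissible $M$ by $h'=M(h)$. As $m\ge2$, we have $h'\notin\{\alpha(h),\beta(h)\}$. Delete $h$ and $h'$, add the pair $\{\alpha(h),\alpha(h')\}$ to $\alpha$, and add the pair $\{\beta(h),\beta(h')\}$ to $\beta$. Then $M$ is admissible if and only if its remaining pairs are admissible for the two new matchings.

If $h'$ is one of the $2j$ points of another cycle of half-length $j$, the two cycles merge into one of half-length $i+j-1$. Otherwise, number the points of the cycle of $h$ consecutively as $0,\dots,2i-1$, with $h=0$ and $\alpha(h)=1$. Each of the $i-1$ choices $h'\in\{2,4,\dots,2i-2\}$ leaves one cycle of half-length $i-1$. The choice $h'=2k+1$, where $1\le k\le i-2$, leaves two cycles of half-lengths $k$ and $i-1-k$.
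\end{proof}

We solve this recursion by an integral. On the octant $\mathcal O=\{x>0,\ y>0,\ z<0\}$ define
\[
Q_k=x^k+y^k-2z^k,\qquad Q_\omega=\prod_{j\in\omega}Q_j,\qquad\varrho_0=\frac{|x-y|\,|z|}{\sqrt{xy}\,(x-z)^2(y-z)^2}.
\]
Note that $Q_0=0$. Let $\mathcal T=\mathcal O\cap\{Q_1=1\}$, which is a triangle. On $\mathcal T$ we have $(x-z)+(y-z)=1$, so at least one of these two terms is at least $1/2$. Near the corner $x=1$,
\begin{equation}\label{e:corner}
\varrho_0=(1+o(1))\,\frac{|z|}{\sqrt y\,(y-z)^2}.
\end{equation}
The last fraction is homogeneous of degree $-3/2$ in $(y,z)$ and integrable over the segment $y-2z=1$. The corner $y=1$ is symmetric. Away from these two corners the only singular factor is $(xy)^{-1/2}$. Hence $\varrho_0$ is integrable over $\mathcal T$, and so is $\varrho_0/|x-y|$. Let $\nu$ be the probability measure on $\mathcal T$ with density proportional to $\varrho_0$.

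\begin{lemma}\label{l:integral}
For every partition $\omega$ of $m\ge1$ we have $A(\omega)=A(1^m)\int Q_\omega\,\mathrm d\nu$.
\end{lemma}

\begin{proof}
Let $\varrho=\varrho_0e^{-Q_1/2}$ and $I(\omega)=\int_{\mathcal O}Q_\omega\varrho$. Since $\varrho_0$ is homogeneous of degree $-3$, we may integrate over the level sets of $Q_1$ to get
\[
I(\omega)=c\int_0^\infty t^{m-1}e^{-t/2}\,\mathrm dt\cdot\int Q_\omega\,\mathrm d\nu
\]
with an absolute constant $c>0$. In particular $I(\omega)=I(1^m)\int Q_\omega\,\mathrm d\nu$. It now suffices to show that $I$ satisfies \eqref{e:rec}, because then $I(\omega)=I(1)A(\omega)$ by induction on $m$.

Write $(x_1,x_2,x_3)=(x,y,z)$ and $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,-2)$. Then $Q_k=\sum_a\epsilon_ax_a^k$ and
\[
\varrho=e^{-Q_1/2}\prod_{a<b}|x_a-x_b|^{\epsilon_a\epsilon_b}\prod_a|x_a|^{-\epsilon_a/2}.
\]
For $i\ge1$ we have
\[
\sum_{a<b}\epsilon_a\epsilon_b\frac{x_a^i-x_b^i}{x_a-x_b}=\frac12\sum_{k=0}^{i-1}Q_kQ_{i-1-k}-\frac i2\sum_a\epsilon_a^2x_a^{i-1}.
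\]
Using $\epsilon_a^2=2-\epsilon_a$, $Q_0=0$ and $\sum_ax_a^i\partial_aQ_j=jQ_{i+j-1}$, we obtain for $x\neq y$
\begin{equation}\label{e:div}
\frac2\varrho\sum_a\partial_a\big(x_a^iQ_{\omega'}\varrho\big)=\sum_{j\in\omega'}2j\,Q_{i+j-1}Q_{\omega'\setminus j}+\Big[(i-1)Q_{i-1}+\sum_{k=1}^{i-2}Q_kQ_{i-1-k}-Q_i\Big]Q_{\omega'}.
\end{equation}

Let $(i,\omega')$ be a partition of $m\ge2$. As a function of $x_a$ alone, $x_a^iQ_{\omega'}\varrho$ is continuous and piecewise smooth, and it tends to zero at both ends of its half-line. Its derivative is bounded in absolute value by a constant multiple of
\[
\big(Q_1^{m-1}+Q_1^m+Q_1^m/|x-y|\big)\varrho,
\]
which is integrable over $\mathcal O$ because $m\ge2$. By Fubini's theorem, each of the three derivatives in \eqref{e:div} integrates to zero. So multiplying \eqref{e:div} by $\varrho$ and integrating gives \eqref{e:rec} for $I$.
\end{proof}

We have $A(1^m)=p_m(2m-1)!!$. Hence the probability in Proposition~\ref{p:two} equals $p_m\rho(\omega)$, where $\rho(\omega)=\int Q_\omega\,\mathrm d\nu$. Being a conditional probability, $\rho(\omega)$ lies in $[0,1]$. As $Q_1=1$ on $\mathcal T$, only the parts $k\ge2$ affect $\rho(\omega)$.

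Put $s=1-\max\{x,y\}$. The vector $(x,y,|z|,|z|)$ has sum one, so its squared Euclidean norm is at most its largest entry. This entry is at most $\max\{1-s,1/2\}\le e^{-s/2}$. Thus $|Q_k|\le e^{-ks/4}$ for $k\ge2$, and
\[
|Q_\omega|\le e^{-m's/4}\qquad\text{on }\mathcal T.
\]
We also have $|Q_k-(1-s)^k|\le s^k$. Consequently, uniformly for $s\le(m')^{-2/3}$,
\[
Q_\omega=(1-s)^{m'}\big(1+O(m's^2)\big)=(1+o(1))\,e^{-m's}.
\]
By \eqref{e:corner}, the law of $s$ under $\nu$ has density $(c_0+o(1))s^{-1/2}$ as $s\to0$, for some $c_0>0$. These three estimates give
\begin{equation}\label{e:rho}
\rho(\omega)=(c_1+o(1))(m')^{-1/2}\qquad\text{uniformly as }m'\to\infty,
\end{equation}
where $c_1=c_0\sqrt\pi$.

To identify $c_1$, fix $\alpha$ and let $\beta$ be uniformly random. Conditioning on $M$ shows that $\E[p_m\rho(\omega)]=p_m^2$. The number $m-m'$ of common pairs has a bounded second moment, so it exceeds $\sqrt m$ with probability $O(1/m)$. Averaging \eqref{e:rho} therefore gives $p_m\sim c_1m^{-1/2}$. Hence $\rho(\omega)\sim p_{m'}$.\qed

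\subsection{Proof of Proposition~\ref{p:joint}}
Fix a typical pair $\sigma,\tau$. All estimates below are uniform in this choice. For a point $h$, let $\alpha(h)$ be the other point of the same vertex with the same $\sigma$-label, and define $\beta(h)$ in the same way for $\tau$. Let $K=\theta(2J-I)$, where $I$ is the $q\times q$ identity matrix. Typicality gives $|S_{ab}|\sim2n/q$ and
\begin{equation}\label{e:K}
|\{h\in S_{ab}:\alpha(h)\in S_{ab'}\}|\sim\frac{2n}qK_{bb'},\qquad|\{h\in S_{ab}:\beta(h)\in S_{a'b}\}|\sim\frac{2n}qK_{aa'}.
\end{equation}

Expose the matchings $M_{ab}$ with $a\ne b$. Call a cycle formed by the exposed edges \emph{bad} if $\sigma$ or $\tau$ is constant on it. Loops and double edges count as cycles here. A bad cycle is a component of a label class that misses the non-empty set $S_{aa}$ of this class. So we may restrict to the event $\mathcal E$ that there is no bad cycle.

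Starting from $h\in S_{aa}$, follow $\alpha$ and the exposed matchings alternately until the walk returns to $S_{aa}$, and call its endpoint $\alpha_a(h)$. This defines a perfect matching $\alpha_a$ of $S_{aa}$, which depends only on $(M_{ab})_{b\ne a}$. Using $\beta$ instead, we get a perfect matching $\beta_a$ of $S_{aa}$ that depends only on $(M_{ba})_{b\ne a}$. On $\mathcal E$, class $a$ of $\sigma$ is connected exactly if $\alpha_a\cup M_{aa}$ is a single cycle, and class $a$ of $\tau$ is connected exactly if $\beta_a\cup M_{aa}$ is. Let $f_a$ be the probability over $M_{aa}$ that both unions are single cycles. The matchings $M_{aa}$ are independent, so
\begin{equation}\label{e:eta}
\eta(\sigma,\tau)=\E\Big[\mathbf 1_{\mathcal E}\prod_{a=1}^qf_a\Big].
\end{equation}

\begin{lemma}\label{l:bad}
We have $\Prob[\mathcal E]\le q^{-q}(1+\theta)^{q(q-1)}(1-\theta)^{-q(q-1)/2}+o(1)$.
\end{lemma}

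\begin{proof}
Let $K_0$ be a principal $(q-1)\times(q-1)$ submatrix of $K$. Its eigenvalues are $1-2\theta$, once, and $-\theta$, with multiplicity $q-2$. Since $1+\theta=2q\theta$, we have $\det(I-K_0)=(1+\theta)^{q-1}/q$.

A rooted and oriented bad cycle of length $i$ with $\sigma$-label $a$ is given by points $h_1,\dots,h_i$ at distinct vertices. Here $h_t\in S_{ab_t}$ with $b_t\ne a$, and $\alpha(h_t)$ is matched to $h_{t+1}$, with indices modulo $i$. Any fixed number $\ell$ of disjoint pairs, each inside one of the sets $S_{ab}$, is present with probability $(1+o(1))(2n/q)^{-\ell}$. By \eqref{e:K}, the expected number of unrooted and unoriented such cycles tends to $\Tr(K_0^i)/(2i)$. The same holds for every label of $\tau$. Cycles with constant labels $(a,b)$, $a\ne b$, are counted twice in this way, and for each such pair their expected number tends to $\theta^i/(2i)$. So the expected number of bad cycles of length $i$ tends to
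\[
\nu_i=\frac{2q\Tr(K_0^i)-q(q-1)\theta^i}{2i}.
\]

For fixed $L$, consider the factorial moments of the number of bad cycles of length at most $L$. Tuples of vertex-disjoint cycles contribute the corresponding power of $\nu_1+\dots+\nu_L$ in the limit. The union of any other tuple has more edges than vertices, so these tuples contribute $O(1/n)$. The number is therefore asymptotically Poisson, and $\Prob[\mathcal E]\le\exp(-\nu_1-\dots-\nu_L)+o(1)$. Letting $L\to\infty$ proves the lemma, because
\[
\exp\Big(-\sum_{i\ge1}\nu_i\Big)=\det(I-K_0)^q\,(1-\theta)^{-q(q-1)/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:common}
With probability $1-o(n^{-q})$, for every $a$ the number of pairs of $\alpha_a$ that are not in $\beta_a$ is $(1-\theta+o(1))n/q$.
\end{lemma}

\begin{proof}
For $h\in S_{aa}$ the conditions $\alpha(h)\in S_{aa}$ and $\beta(h)\in S_{aa}$ are equivalent, and they imply $\alpha_a(h)=\beta_a(h)$. Let $T$ be the set of the remaining points of $S_{aa}$. Both $\alpha_a$ and $\beta_a$ map $T$ to itself, and $|T|\sim(1-\theta)2n/q$ by \eqref{e:K}. It suffices to show that the number $F$ of common pairs inside $T$ satisfies $\Prob[F\ge\sqrt n]=o(n^{-q})$.

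Partition $T$ into the sets $T_b=\{h\in T:\alpha(h)\in S_{ab}\}$ with $b\ne a$. By \eqref{e:K}, each has at least $cn$ elements for a constant $c>0$. Extend a permutation $\varpi$ of $T_b$ by $\alpha(h)\mapsto\alpha(\varpi(h))$, and by the identity on all other points. The extension commutes with $\alpha$ and preserves each set $S_{ab'}$. Hence the law of $\alpha_a$ is invariant under $\varpi$.

Now fix $\ell$ disjoint pairs in $T$, and condition on some of them belonging to $\alpha_a$. By the invariance, one point of the next pair is equally likely to be matched to any of at least $cn-2\ell$ points, among them its prescribed partner. So all $\ell$ pairs belong to $\alpha_a$ with probability at most $(cn-2\ell)^{-\ell}$. The matching $\beta_a$ is independent of $\alpha_a$ and has at most $n$ pairs. Thus $\E\binom F\ell=O(1)$ for fixed $\ell$, and Markov's inequality with $\ell=2q+1$ gives the claim.
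\end{proof}

On the event of Lemma~\ref{l:common} we apply Proposition~\ref{p:two} with $m\sim n/q$ and $m'\sim(1-\theta)n/q$. By \eqref{e:pm}, it gives $f_a\sim q(1-\theta)^{-1/2}p_n^2$ for every $a$. The complementary event contributes $o(n^{-q})=o(p_n^{2q})$ to \eqref{e:eta}. Hence
\[
\eta(\sigma,\tau)\le\Big(q^q(1-\theta)^{-q/2}\,\Prob[\mathcal E]+o(1)\Big)p_n^{2q},
\]
and Lemma~\ref{l:bad} completes the proof.\qed

\section{Small Subgraph Conditioning}\label{s:ssc}

\subsection{Proof of Lemma~\ref{l:planted}}
Choose uniformly at random a configuration together with one of its solutions in which all label classes are connected. The ratio in condition b) is the expectation of $\prod_{i,j}(X_{ij})_{k_{ij}}$ in this \emph{planted} model. Given the labellings of the points and the slots, the $q$ label classes are independent. Each of them is a uniformly random cycle that alternates between $n$ pairs of points and $n$ slots.

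Prescribe a fixed number $\ell$ of disjoint connections in one class. If they close a cycle, they have probability zero for large $n$. Otherwise they join the pairs of points and the slots into paths. Say that $u$ of these paths end in two points, $u$ end in two sockets, and $w$ have one end of each kind. Then $2u+w=2n-\ell$ and $n-\ell\le u\le n$. To complete the cycle, we arrange the paths of the first two kinds alternately and then insert the others one by one. The number of completions is therefore
\[
2^{2u-1}u!\,(u-1)!\cdot2u(2u+1)\cdots(2u+w-1)=2u\,p_u\,(2n-\ell-1)!.
\]
Dividing by the value for $\ell=0$ shows that the prescribed connections have probability $(1+o(1))(2n)^{-\ell}$. By independence, the same holds for any $\ell$ disjoint connections that respect the labels and close no cycle within a class.

We now count cycles of length $2i$ with $j$ turns, rooted at a vertex and oriented. Let $B_1=2J-I$ and $B_2=2(J-I)$. A vertex has $2(B_1)_{ab}$ ordered pairs of distinct points with labels $a$ and $b$. At a colour, the corresponding number of ordered pairs of sockets is $2I_{ab}$ for going straight and $2(B_2)_{ab}$ for turning. There are $(1+o(1))n^{2i}$ choices for the vertices and colours, and $\binom ij$ choices for the places of the turns. The matrices $B_1$ and $B_2$ commute, so summing over the labels along the cycle gives $2^{2i}\Tr(B_1^iB_2^j)$.

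A cycle within one class arises only for $j=0$, from the $q$ constant label sequences. Each of them contributes one to the trace and has to be removed. The pair $(B_1,B_2)$ has the joint eigenvalues $(2q-1,2q-2)$, once, and $(-1,-2)$, with multiplicity $q-1$. Hence the planted expectation of $X_{ij}$ tends to
\[
\frac1{2i}\binom ij\Big[(2q-1)^i(2q-2)^j+(q-1)(-1)^i(-2)^j-q\,\mathbf 1\{j=0\}\Big]=\lambda_{ij}(1+\delta_{ij}).
\]
The count factorizes for tuples of disjoint cycles. Any $\ell$ connections are present with probability $O(n^{-\ell})$, so all other tuples contribute $O(1/n)$, as in Appendix~\ref{a:cycles}.\qed

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:law}}
The loops of the coloured multigraph are counted by $X_{10}$, and the pairs of parallel edges with distinct colours by $X_{20}$. The expected number of pairs of parallel edges with equal colours is $O(1/n)$. So the event that the multigraph is simple differs from $\{X_{10}=X_{20}=0\}$ by an event of probability $o(1)$. By Lemma~\ref{l:cycles}, its probability has a positive limit. For $q\le4$, Theorem~\ref{t:main} now follows from Lemma~\ref{l:first} and Markov's inequality.

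Let $q\ge5$. The binomial theorem gives
\[
\sum_{j=0}^i\lambda_{ij}\delta_{ij}^2=\frac1{2i}\left[(q-1)^2\left(\frac{\theta(q+1)}{q-1}\right)^i+q^2\theta^i-2q(q-1)(-\theta)^i\right].
\]
Summing over $i$, and using $1-\frac{\theta(q+1)}{q-1}=\frac{2q(q-2)}{(q-1)(2q-1)}$, we find
\[
\exp\Big(\sum_{i,j}\lambda_{ij}\delta_{ij}^2\Big)=R\,(1-\theta)^{-q^2/2}(1+\theta)^{q(q-1)}=\gamma R.
\]
Thus Lemma~\ref{l:cycles}, Lemma~\ref{l:planted} and Proposition~\ref{p:limit} verify the three conditions of Theorem~\ref{t:ssc}.

We have $\delta_{10}=-1$, and $|\delta_{ij}|\le\theta<1$ for all other indices. In particular $W>0$ almost surely, and $\E[W]=1$. Further, $-\lambda_{10}\delta_{10}=q-\frac12$ and $-\lambda_{20}\delta_{20}=\frac14$. Conditioning the joint convergence in Theorem~\ref{t:ssc} on simplicity therefore gives
\begin{equation}\label{e:final}
Y/\E[Y]\longrightarrow e^{q-1/4}\,W\qquad\text{in distribution in }G_c(n,2q),
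\end{equation}
where $\E[Y]$ still refers to the configuration model. Since $W>0$, this proves Theorem~\ref{t:main}. With Lemma~\ref{l:first} it also proves the limit law in Theorem~\ref{t:law}.

The probability that $H_c(n,q)$ equals a given coloured graph is proportional to the number $Y$ of its decompositions. So the likelihood ratio of $H_c(n,q)$ with respect to $G_c(n,2q)$ is $Y/\E[Y\mid\text{simple}]$. By Proposition~\ref{p:limit}, the variables in \eqref{e:final} are bounded in $L^2$, and hence their means converge to $e^{q-1/4}$. The likelihood ratio thus converges in distribution to $W$. As $W>0$ and $\E[W]=1$, the two models are contiguous by Le Cam's first lemma; see \cite[Section 9.6]{JLR}.\qed

\begin{thebibliography}{99}
\bibitem{BF} D.~Bal and A.~Frieze. Rainbow matchings and Hamilton cycles in random graphs. \emph{Random Structures Algorithms}, 48:503--523, 2016.
\bibitem{Boccara} G.~Boccara. Nombre de repr\'esentations d'une permutation comme produit de deux cycles de longueurs donn\'ees. \emph{Discrete Math.}, 29:105--134, 1980.
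\bibitem{BO} A.~Borodin and G.~Olshanski. Z-measures on partitions and their scaling limits. \emph{European J. Combin.}, 26:795--834, 2005.
\bibitem{BC} A.~Bristiel and P.~Caputo. Entropy inequalities for random walks and permutations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60:54--81, 2024.
\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.
\bibitem{FK} A.~Ferber and M.~Krivelevich. Rainbow Hamilton cycles in random graphs and hypergraphs. arXiv:1506.02929, 2015.
\bibitem{FP} A.~Frieze and X.~P\'erez-Gim\'enez. Contiguity of unions of perfect matchings and random regular uniform hypergraphs. arXiv:2611.16160, 2026.
\bibitem{GKW} C.~Greenhill, J.~H. Kim, and N.~C. Wormald. Hamiltonian decompositions of random bipartite regular graphs. \emph{J. Combin. Theory Ser. B}, 90:195--222, 2004.
\bibitem{Janson} S.~Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.}, 4:369--405, 1995.
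\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{JW} S.~Janson and N.~Wormald. Rainbow Hamilton cycles in random regular graphs. \emph{Random Structures Algorithms}, 30:35--49, 2007. arXiv:math/0508145.
\bibitem{KV} A.~L. Kanunnikov and E.~A. Vassilieva. On the matchings-Jack conjecture for Jack connection coefficients indexed by two single part partitions. \emph{Electron. J. Combin.}, 23(1), 2016.
\bibitem{KW} J.~H. Kim and N.~C. Wormald. Random matchings which induce Hamilton cycles, and Hamilton decompositions of random regular graphs. \emph{J. Combin. Theory Ser. B}, 81:20--44, 2001.
\bibitem{PP} K.~Panagiotou and M.~Pasch. Satisfiability thresholds for regular occupation problems. Full version on arXiv; extended abstract in \emph{ICALP 2019}, LIPIcs 132, 90:1--90:14.
\bibitem{Richter} W.~Richter. Multi-dimensional local limit theorems for large deviations. \emph{Theory Probab. Appl.}, 3:100--106, 1958.
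\bibitem{RW92} R.~W. Robinson and N.~C. Wormald. Almost all cubic graphs are Hamiltonian. \emph{Random Structures Algorithms}, 3:117--125, 1992.
\bibitem{RW94} R.~W. Robinson and N.~C. Wormald. Almost all regular graphs are Hamiltonian. \emph{Random Structures Algorithms}, 5:363--374, 1994.
\bibitem{Wormald} N.~C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics 1999}, pages 239--298. Cambridge University Press, 1999.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{l:cycles}}\label{a:cycles}
Any $\ell$ disjoint connections are present with probability $1/(2qn)_\ell\sim(2qn)^{-\ell}$. A cycle of length $2i$ can be rooted at a vertex and oriented in $2i$ ways. To specify a rooted and oriented cycle with $j$ turns, we choose its vertices and colours in $(n)_i^2$ ways and the places of the turns in $\binom ij$ ways. There are $2q(2q-1)$ ordered pairs of distinct points at each vertex. At a colour there are $2q$ ordered pairs of sockets that go straight and $2q(2q-2)$ that turn. Multiplying these numbers gives $\E[X_{ij}]\to\lambda_{ij}$.

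The expectation of $\prod_{i,j}(X_{ij})_{k_{ij}}$ counts ordered tuples of distinct cycles. By the same computation, tuples of pairwise disjoint cycles contribute $\prod_{i,j}\lambda_{ij}^{k_{ij}}+o(1)$. The union of any other tuple has minimum degree at least two and a component that is not a cycle, so it has more edges than nodes. There are boundedly many shapes of such unions, and one with $\ell$ edges and $\ell'<\ell$ nodes contributes $O(n^{\ell'-\ell})=O(1/n)$. The lemma follows from the method of moments \cite[Theorem 6.10]{JLR}.\qed

\end{document}
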